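\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\div}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Minimal surfaces with handles in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 53A10, 49Q05}
\keywords{Heisenberg group, sub-Riemannian perimeter, periodic minimal surfaces, genus, calibrations}

\begin{document}

\begin{abstract}
We prove that the first Heisenberg group $\HH$ contains properly embedded surfaces of class $C^{1,1}$ and infinite genus that locally minimize the sub-Riemannian area. In class $C^2$ a single handle is already impossible. Our examples are explicit, and they give closed embedded minimal surfaces of arbitrarily large genus in every Heisenberg nilmanifold. Moreover, every noncompact orientable surface of finite type has a proper minimal immersion in~$\HH$.
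\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Minimal surfaces are among the most studied objects in the sub-Riemannian geometry of the first Heisenberg group $\HH$ \cite{CDPT,CHMY,GP,RR}. Much of this work concerns stable surfaces and the Bernstein problem \cite{BSV,DGNP,GR,HRR}. This paper is about the topology of complete minimal surfaces that need not be stable. The first question to ask is whether such a surface can have a handle.

We call a $C^1$ surface \emph{minimal} if, near each of its points, it bounds a minimizer of the sub-Riemannian perimeter. A point of the surface is \emph{singular} if the tangent plane there is horizontal. Minimality is required at singular points too, so it is stronger than the vanishing of the horizontal mean curvature. Precise definitions are in Section~\ref{sec:prelim}.

In $\R^3$, minimal surfaces with handles go back to Scherk and Schwarz, and there is a large theory of periodic examples \cite{Karcher,Meeks}. In $\HH$ the smooth theory points the other way. A minimal surface of class $C^2$ is ruled by horizontal lines, and these lines continue across the singular set \cite{CHMY,GP}. Cheng and Hwang \cite{CH} deduced that a connected, properly embedded minimal surface of class $C^2$ is topologically a plane or an annulus. Cheng, Hwang, Malchiodi and Yang \cite{CHMY} proved that a closed $C^2$ surface with bounded horizontal mean curvature, in any pseudohermitian three-manifold, has genus at most one.

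However, $C^2$ is not the natural class for the variational problem. Minimizers of lower regularity were found in \cite{CHY,MSV,Pauls,Ritore}, see also \cite{NR,Young}. Their rulings may bend across a singular curve, provided that they make equal angles with it \cite{CHY}, and several singular curves may meet at a point \cite{Ritore}. The complete examples in these works are still homeomorphic to the plane. To our knowledge, it was not known whether $\HH$ contains a complete minimal surface of positive genus, embedded or immersed. We show that it does.

\begin{theorem}\label{thm:triply}
For every lattice $\Lambda\subset\R^2$ there is a connected, properly embedded minimal surface $\Sigma_\Lambda\subset\HH$ of class $C^{1,1}$ and of infinite genus. It is invariant under a lattice $\Gamma_\Lambda\subset\HH$ that projects onto $\Lambda$, and $\Gamma_\Lambda\backslash\Sigma_\Lambda$ is a closed orientable surface of genus two.
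\end{theorem}

By the results above, $C^{1,1}$ cannot be improved to $C^2$, either here or in the next statement. A \emph{Heisenberg nilmanifold} is the quotient of $\HH$ by a lattice. It is a circle bundle over a flat torus, with Euler number $e\ge1$.

\begin{theorem}\label{thm:closed}
Let $M$ be a Heisenberg nilmanifold with Euler number $e$. For every integer $k\ge1$, $M$ contains a closed, connected, orientable, embedded minimal surface of class $C^{1,1}$ and genus $1+ek^2$.
\end{theorem}

The same construction gives singly and doubly periodic examples with any genus in the quotient.

\begin{theorem}\label{thm:periodic}
Let $g\ge0$ and $d\in\{1,2\}$. There is a connected, properly embedded minimal surface of class $C^{1,1}$ in $\HH$, invariant under a discrete group of left translations isomorphic to $\Z^d$, whose quotient is orientable and has genus $g$ and $2d$ ends.
\end{theorem}

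If self-intersections are allowed, every finite orientable topology occurs in $\HH$ itself.

\begin{theorem}\label{thm:finite}
For all $g\ge0$ and $n\ge1$, the orientable surface of genus $g$ with $n$ punctures has a proper minimal immersion of class $C^{1,1}$ in $\HH$.
\end{theorem}

To build $\Sigma_\Lambda$, we tile the plane by the Voronoi cells of $\Lambda$. Over each cell we place a horizontal segment that passes through the vertical line over the centre, ends over the boundary of the cell, and turns as it rises. The rate of turning is chosen so that the endpoints trace singular curves. The pieces over adjacent cells then fit together, and the distance from $\Lambda$ provides a calibration across the seams.

Several ingredients are known. For a round cell, our piece would be the inner part of a helicoid of Ritor\'e and Rosales \cite{RR}. Near its axis it is a graphical strip, as in \cite{DGNP,Young}. Discontinuous calibrations across singular curves were used in \cite{CHY,MSV,Ritore}. What we add is the observation that centrally symmetric Voronoi cells of equal area satisfy all the matching conditions at once.

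The vertical lines cut $\Sigma_\Lambda$ into two halves, and in the quotient each half solves a Plateau problem. Combining this with a theorem of Fejes T\'oth, we find that the honeycomb is optimal.

\begin{theorem}\label{thm:honeycomb}
Let $M$ be a Heisenberg nilmanifold with Euler number $e$ and fibres of length $h$. Let $S\subset M$ be a compact oriented $C^1$ surface whose boundary consists of $e$ positively oriented fibres. Then the sub-Riemannian area of $S$ satisfies
\[
\A(S)\ge c_6\,e\,h^{3/2},\qquad c_6=\frac{4+3\log3}{3\cdot12^{3/4}}=0.377\ldots
\]
Equality is attained whenever the lattice of the base torus has index $e$ in a regular triangular lattice.
\end{theorem}

Two questions are not settled here. First, the embedded surfaces with handles that we construct in $\HH$ have infinitely many of them. We do not know whether $\HH$ contains a properly \emph{embedded} minimal surface of \emph{finite} positive genus. Second, we do not know whether our surfaces of genus two bound isoperimetric regions, see Remark~\ref{rem:iso}.

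\subsection*{Plan of the paper}
Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:construction} we associate a surface with certain planar data and determine its regularity and topology. In Section~\ref{sec:calib} we prove that it is minimal. Section~\ref{sec:first} contains the proofs of Theorems~\ref{thm:triply} and~\ref{thm:closed}, and Section~\ref{sec:second} those of Theorems~\ref{thm:periodic} and~\ref{thm:finite}. Theorem~\ref{thm:honeycomb} is proved in Section~\ref{sec:plateau}.

\section{Preliminaries and notation}\label{sec:prelim}

We write the points of $\HH=\R^2\times\R$ as $(z,t)$, with $z=(x,y)$, and we set $z\times z'=xy'-x'y$. The product is
\[
(z,t)(z',t')=\Big(z+z',\,t+t'+\tfrac12\,z\times z'\Big).
\]
The horizontal plane is spanned by the left-invariant orthonormal fields $X=\partial_x-\frac y2\partial_t$ and $Y=\partial_y+\frac x2\partial_t$. It is the kernel of the left-invariant form
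\[
\omega=dt-\beta,\qquad \beta=\tfrac12(x\,dy-y\,dx),\qquad d\omega=-dx\wedge dy .
\]
For a function $f$ we have $df=Xf\,dx+Yf\,dy+\partial_tf\,\omega$. Functions and forms on $\R^2$ are identified with their pullbacks to $\HH$. A horizontal field $V=V_1X+V_2Y$ is identified with $(V_1,V_2)$, and $\div V=XV_1+YV_2$. The classes $C^1$ and $C^{1,1}$ are meant locally and in the Euclidean sense.

A measurable set $E$ has locally finite \emph{perimeter} if $D_H\chi_E=(X\chi_E,Y\chi_E)$ is a vector-valued Radon measure. Its total variation is denoted by $P(E;\cdot)$, see \cite{FSS}. The perimeter is invariant under left translations and under rotations about the $t$-axis. We say that $E$ \emph{minimizes} in an open set $U$ if $P(E;U')\le P(F;U')$ whenever $U'$ is open and $E\triangle F\Subset U'\Subset U$.

Suppose that $E$ is one side of a $C^1$ surface $\Sigma$, with inner Euclidean unit normal $N$. By the divergence theorem,
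\[
D_H\chi_E=N_H\,\mathcal H^2|_\Sigma,\qquad N_H=(\langle X,N\rangle,\langle Y,N\rangle),
\]
where $\mathcal H^2$ is the Euclidean area. The singular set is $\{N_H=0\}$, and elsewhere we put $\nu_E=N_H/|N_H|$. The perimeter measure coincides with the \emph{area}
\begin{equation}\label{eq:area}
\A(\Sigma)=\int_\Sigma|N_H|\,d\mathcal H^2=\int_\Sigma\sqrt{(dx\wedge\omega)^2+(dy\wedge\omega)^2}.
\end{equation}

An embedded $C^1$ surface is \emph{minimal} if each of its points has a neighbourhood $U$ in $\HH$ in which one side of the surface minimizes. An immersion is minimal if it is locally an embedding onto a minimal surface. These notions are local, so they also make sense in quotients of $\HH$.

We use the calibration argument in the following form, compare \cite{BSV,MSV}.

\begin{lemma}\label{lem:calib}
Let $E$ be one side of a $C^1$ surface in an open set $U$. Suppose that there are horizontal fields $V_j$ of class $C^1$ on $U$ with $|V_j|\le1$, $\div V_j=0$, and $\langle V_j,\nu_E\rangle\to1$ at every nonsingular point of the surface. Then $E$ minimizes in $U$.
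\end{lemma}

\begin{proof}
Let $E\triangle F\Subset U'\Subset U$ with $P(F;U')<\infty$. Since $\chi_E-\chi_F$ has compact support in $U'$ and $\div V_j=0$,
\[
\int_{U'}\langle V_j,dD_H\chi_E\rangle=\int_{U'}\langle V_j,dD_H\chi_F\rangle\le P(F;U').
\]
The left-hand side tends to $P(E;U')$ by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:stationary}
Let $\Sigma$ be a properly embedded minimal surface whose singular set is $\mathcal H^2$-null. Then the first variation of the area of $\Sigma$ vanishes along the flow of every smooth compactly supported vector field $W$.
\end{lemma}

\begin{proof}
Let $\Phi_s$ be the flow. For $p\in\Sigma$, let $b_s(p)\in\R^2$ be the pair of values of $\Phi_s^*(dx\wedge\omega)$ and $\Phi_s^*(dy\wedge\omega)$ on a unit tangent bivector. By \eqref{eq:area}, the area changes by $\int_\Sigma(|b_s|-|b_0|)\,d\mathcal H^2$. Since $\partial_sb_s$ is bounded and $b_0\ne0$ almost everywhere, the derivative at $s=0$ exists and equals $\int_\Sigma\langle b_0,\dot b_0\rangle/|b_0|\,d\mathcal H^2$. This is linear in $W$. It vanishes when $W$ is supported in a set where a side of $\Sigma$ minimizes, and hence for all $W$ by a partition of unity.
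\end{proof}

A \emph{lattice} $\Gamma\subset\HH$ is a discrete cocompact subgroup. It projects onto a lattice $\Lambda\subset\R^2$, with kernel $\{0\}\times h\Z$ for some $h>0$. We write $|\Lambda|$ for the area of $\R^2/\Lambda$. From the identity
\begin{equation}\label{eq:conj}
(w,s')(v,s)(w,s')^{-1}=(v,\,s+w\times v)
\end{equation}
we see that $e=|\Lambda|/h$ is a positive integer. This is the \emph{Euler number} of the circle bundle $\Gamma\backslash\HH\to\R^2/\Lambda$. The fibres are oriented by $\partial_t$ and have length $h$, and the volume of $\Gamma\backslash\HH$ is $eh^2$.

\section{Existence and regularity of cellular surfaces}\label{sec:construction}

\subsection{Definition of cellular surface}
On a graph $t=f(z)$, the form $\omega$ restricts to $\eta=df-\beta$. We shall prescribe $\eta$ and recover a multivalued function $f$ from it.

\begin{definition}\label{def:datum}
A \emph{cellular datum} consists of a nonempty closed discrete set $C\subset\R^2$, a number $a>0$, a locally Lipschitz $1$-form $\eta$ on $\R^2\setminus C$, and a $1$-Lipschitz function $\psi:\R^2\to\R$, such that:
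\begin{enumerate}[label=(C.\arabic*)]
\item\label{C1} $d\eta=-dx\wedge dy$ almost everywhere;
\item\label{C2} on the open set $\{\eta\ne0\}$, the function $\psi$ is $C^1$ and $d\psi\wedge\eta=|\eta|\,dx\wedge dy$;
\item\label{C3} near each $c\in C$, in polar coordinates $(r,\theta)$ centred at $c$,
\[
\eta=\tfrac12\big(R_c(\theta)^2-r^2\big)\,d\theta,
\]
where $R_c$ is positive, Lipschitz and $\pi$-periodic, and $\frac12\int_0^{2\pi}R_c^2\,d\theta=a$.
\end{enumerate}
\end{definition}

By \ref{C1}, the form $\eta+\beta$ is closed. By \ref{C3}, its integral over a small circle of radius $r$ around a point of $C$ is $(a-\pi r^2)+\pi r^2=a$. These circles generate the homology of $\R^2\setminus C$. Hence $\eta+\beta=df$ for a map $f:\R^2\setminus C\to\R/a\Z$ of class $C^{1,1}$. We call
\[
u(z,t)=t-f(z)\in\R/a\Z
\]
the \emph{phase}. It is determined up to a constant by
\begin{equation}\label{eq:phase}
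du=\omega-\eta .
\end{equation}
The lines $L_c=\{c\}\times\R$, $c\in C$, are the \emph{axes}, and the sets $\Sigma_0=\{u=0\}$ and $\Sigma_1=\{u=a/2\}$ are the \emph{sheets}. The \emph{cellular surface} $\Sigma$ and the open set $E$ are defined by
\[
\Sigma=\Sigma_0\cup\Sigma_1\cup\bigcup_{c\in C}L_c,\qquad E=\{\sin(2\pi u/a)>0\}.
\]

\begin{theorem}\label{thm:structure}
For every cellular datum the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\Sigma$ is a connected, properly embedded surface of class $C^{1,1}$, and $E$ is one of its sides. The vertical translation by $a/2$ preserves $\Sigma$ and exchanges its sides. The singular set is $\mathcal H^2$-null.
\item Let $\Lambda$ be a discrete group of translations of $\R^2$ that preserve $C$ and $\eta$, and suppose that $C/\Lambda$ has $m<\infty$ points. The left translations that project into $\Lambda$ and preserve $u$ form a discrete group $\Gamma$, which projects onto $\Lambda$ with kernel $\{0\}\times a\Z$. The surface $\Gamma\backslash\Sigma$ is orientable, and
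\begin{itemize}
\item if $\Lambda$ is trivial, it has genus $m-1$ and two ends;
\item if $\Lambda$ has rank one, it has genus $m-1$ and four ends;
\item if $\Lambda$ has rank two, it is closed and has genus $m+1$.
\end{itemize}
\item If $C$ has at least two points, then $\Sigma$ has infinite genus.
\end{enumerate}
\end{theorem}

The proof comes after two lemmas.

\subsection{The surface near the axes}
The next lemma is where the $\pi$-periodicity in \ref{C3} is needed. It makes the two sheets continue each other across an axis.

\begin{lemma}\label{lem:axis}
Let $c\in C$. After the left translation by $(-c,0)$, there are $\rho>0$ and an increasing $C^{1,1}$ diffeomorphism $\Theta$ of $\R$, with $\Theta(t+a/2)=\Theta(t)+\pi$, such that in the cylinder $\{|z|<\rho\}$
\[
E=\{F>0\},\qquad \Sigma=\{F=0\},\qquad F=x\sin\Theta(t)-y\cos\Theta(t).
\]
There, $\Sigma$ is parametrized by
\begin{equation}\label{eq:ruled}
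(s,t)\mapsto\big(s\cos\Theta(t),\,s\sin\Theta(t),\,t\big),\qquad |s|<\rho,
\end{equation}
and $\Sigma_0$ and $\Sigma_1$ correspond to $s>0$ and $s<0$, respectively.
\end{lemma}

\begin{proof}
Left translations preserve $\omega$ and project to translations of $\R^2$. By \eqref{eq:phase}, we may therefore assume $c=0$. Then $\beta=\frac12r^2d\theta$, so $df=\frac12R_c^2\,d\theta$ near the origin. Thus $f=G(\theta)$ modulo $a$, where $G:\R\to\R$ satisfies $G'=R_c^2/2$. The function $G$ is an increasing $C^{1,1}$ diffeomorphism, and $G(\theta+\pi)=G(\theta)+a/2$. Put $\Theta=G^{-1}$.

Now $t-G(\theta)$ lies in $(0,a/2)$ modulo $a$ if and only if $\Theta(t)-\theta$ lies in $(0,\pi)$ modulo $2\pi$, and the endpoints of these intervals correspond to each other. Since $F=r\sin(\Theta(t)-\theta)$, all the claims follow.
\end{proof}

\subsection{Existence of handles}
Recall that a hexagon with its three long diagonals is the graph $K_{3,3}$, which does not embed in the plane.

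\begin{lemma}\label{lem:K33}
Let $c,c'\in C$ be distinct, and suppose that no other point of $C$ lies on the segment $[c,c']$. Then $\Sigma$ contains a subdivision of $K_{3,3}$.
\end{lemma}

\begin{proof}
Take a thin closed rhombus $Q$ with diagonal $[c,c']$ and $Q\cap C=\{c,c'\}$. Let $\gamma_0$ be this diagonal. Let $\gamma_+$ and $\gamma_-$ be the paths from $c$ to $c'$ along the left and the right side of $Q$. The set $Q\setminus\{c,c'\}$ is simply connected, so $f$ has a continuous real branch on it, whose graph lies in $\Sigma_0$. By Lemma~\ref{lem:axis}, the lifts of $\gamma_-,\gamma_0,\gamma_+$ to this graph extend to arcs in $\Sigma$ from $L_c$ to $L_{c'}$. Let $t_-,t_0,t_+$ be the heights of their endpoints on $L_c$, and $t_-',t_0',t_+'$ the heights on $L_{c'}$.

On each axis, the height is an increasing function of the polar angle. The three paths leave $c$ in counterclockwise order and leave $c'$ in clockwise order. Therefore
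\[
t_-<t_0<t_+,\qquad t_+'<t_0'<t_-' .
\]
Since the angles of $Q$ are less than $\pi$, both $t_+-t_-$ and $t'_--t'_+$ are less than $a/2$.

Translate the lift of $\gamma_0$ vertically by $\pm a/2$. The two resulting arcs lie in $\Sigma$, and together with two segments of the axes they form a simple closed curve. The six endpoints occur on this curve in the cyclic order $t_-,t_0,t_+,t_-',t_0',t_+'$. So the three lifts are disjoint arcs that join opposite vertices of a hexagon, and they meet the hexagon only at their endpoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
(i) Away from the axes, $\sin(2\pi u/a)$ is a $C^{1,1}$ defining function for $E$, and its $t$-derivative does not vanish on $\Sigma$. Near an axis, $F$ is a $C^{1,1}$ defining function with nonzero gradient. Hence $\Sigma$ is a properly embedded $C^{1,1}$ surface that bounds $E$. The vertical translation by $a/2$ changes the sign of both defining functions.

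Each sheet is a covering space of the connected set $\R^2\setminus C$. By lifting a path that ends with a radial segment at a fixed $c\in C$, we can join any point of either sheet to $L_c$. The axes lie in the closure of the sheets, so $\Sigma$ is connected.

On an axis we have $(XF,YF)=(\sin\Theta,-\cos\Theta)\neq0$. On the sheets, \eqref{eq:phase} gives $Xu\,dx+Yu\,dy=-\eta$. Thus the singular set is the part of $\Sigma_0\cup\Sigma_1$ that lies over $\{\eta=0\}$. The derivative of a Lipschitz map vanishes almost everywhere on its zero set, so $\{\eta=0\}$ is a null set by \ref{C1}.

(ii) Let $v\in\Lambda$, and let $\ell$ be the left translation by $(v,s)$. By \eqref{eq:phase}, the function $u\circ\ell-u$ is constant. Changing $s$ shifts this constant by the same amount, so it vanishes for exactly one value of $s$ modulo $a$. This proves the claims on $\Gamma$. The quotient surface is orientable because $\Gamma$ preserves $E$ and the orientation of $\HH$.

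Let $B=\R^2/\Lambda$. In the quotient, each sheet projects homeomorphically onto $B$ minus $m$ points. By \eqref{eq:ruled}, taking the closure of a sheet adds one boundary circle at each puncture, and the two sheets are glued along these $m$ circles. So $\Gamma\backslash\Sigma$ is the double of $B$ minus $m$ open discs. Its Euler characteristic is $2\chi(B)-2m$, and it has twice as many ends as $B$. The three cases correspond to $B$ being a plane, a cylinder, or a torus.

(iii) Apply Lemma~\ref{lem:K33} to a point of $C$ and one of its nearest neighbours. A regular neighbourhood of the resulting graph is a compact subsurface of positive genus. Infinitely many of its vertical translates are pairwise disjoint.
\end{proof}

\section{Consequences of the calibrations}\label{sec:calib}

The goal of this section is the following result.

\begin{theorem}\label{thm:minimal}
Every cellular surface is minimal. Moreover, it is stationary under all smooth compactly supported variations, including those that move the singular set.
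\end{theorem}

We use one calibration on the sheets and another near the axes. Both statements are local, which will be useful in Section~\ref{sec:second}.

\begin{lemma}\label{lem:graph}
Let $D\subset\R^2$ be open, $f\in C^1(D)$ and $\eta=df-\beta$. Suppose that some $1$-Lipschitz function $\psi:\R^2\to\R$ satisfies \ref{C2} in $D$. Then $\{t>f(z)\}$ minimizes in $D\times\R$.
\end{lemma}

\begin{proof}
Write $\eta=\eta_1dx+\eta_2dy$. The inner horizontal normal is $\nu=-(\eta_1,\eta_2)/|\eta|$. Let $\psi_j$ be mollifications of $\psi$, and put
\[
V_j=(\partial_y\psi_j)\,X-(\partial_x\psi_j)\,Y .
\]
Then $|V_j|\le1$. Since $\psi_j$ does not depend on $t$, we have $\div V_j=0$. On $\{\eta\ne0\}$ the gradients of $\psi_j$ converge pointwise to that of $\psi$. There, by \ref{C2},
\[
\langle V_j,\nu\rangle\to\frac{\eta_2\,\partial_x\psi-\eta_1\,\partial_y\psi}{|\eta|}=1 .
\]
Lemma~\ref{lem:calib} applies.
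\end{proof}

\begin{lemma}\label{lem:strip}
Let $\Theta$ be a $C^1$ function. Each point of the $t$-axis has a neighbourhood in which the set $E=\{x\sin\Theta(t)>y\cos\Theta(t)\}$ minimizes.
\end{lemma}

\begin{proof}
After a vertical translation and a rotation, the point is the origin and $\Theta(0)=\pi/2$. Near the origin $E=\{x>y\,k(t)\}$, where $k=\cot\Theta$. Consider the left translates of the boundary along the $x$-axis:
\[
\Psi(s,y,\tau)=(s,0,0)\,\big(yk(\tau),y,\tau\big)=\Big(s+yk(\tau),\,y,\,\tau+\frac{sy}2\Big).
\]
The differential of $\Psi$ at the origin is the identity. So $(s,y,\tau)$ are $C^1$ coordinates in a small neighbourhood $U$, and we regard $\tau$ as a function on $U$. A direct computation gives $\partial_y\Psi=k(\tau)X+Y$. Hence, with $\phi=\arctan k(\tau)$, the unit field $Z=\sin\phi\,X+\cos\phi\,Y$ satisfies $Z\phi=0$ and is tangent to $\partial E$.

The field $V=\cos\phi\,X-\sin\phi\,Y$ is of class $C^1$, and $\div V=-Z\phi=0$. It is a horizontal unit field orthogonal to $Z$. Since $X(x-yk(t))=1+y^2k'(t)/2$ is positive near the origin, $\partial E$ has no singular points there and $V=\nu_E$. We conclude by Lemma~\ref{lem:calib} with $V_j=V$.
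\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Near a point of a sheet, $\Sigma$ is the graph of a real branch of $f$ or of $f+a/2$, and Lemma~\ref{lem:graph} applies. Near an axis we use Lemmas~\ref{lem:axis} and~\ref{lem:strip}. Stationarity follows from Lemma~\ref{lem:stationary} and Theorem~\ref{thm:structure}(i).
\end{proof}

\section{First example: Voronoi tilings}\label{sec:first}

Let $\Lambda\subset\R^2$ be a lattice, and let
\[
K=\{z:\ |z|\le|z-\lambda|\ \text{ for all }\lambda\in\Lambda\}
\]
be its Voronoi cell. This is a convex polygon of area $|\Lambda|$ with $K=-K$. So $K=\{r\le R(\theta)\}$ for a positive, Lipschitz and $\pi$-periodic function $R$. We denote by $(r_c,\theta_c)$ the polar coordinates centred at $c$.

\begin{lemma}\label{lem:lattice}
The following is a cellular datum:
\[
C=\Lambda,\qquad a=|\Lambda|,\qquad \psi=\dist(\cdot,\Lambda),\qquad
\eta=\sum_{c\in\Lambda}\tfrac12\big(R(\theta_c)^2-r_c^2\big)_+\,d\theta_c .
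\]
\end{lemma}

\begin{proof}
The term with index $c$ is locally Lipschitz away from $c$ and is supported in $c+K$. The cells $c+K$ tile the plane, so $\eta$ is locally Lipschitz on $\R^2\setminus\Lambda$. The set $\{\eta\neq0\}$ is the union of the open cells with their centres removed. In each of these, $\psi=r$ and
\begin{equation}\label{eq:cell}
d\eta=-r\,dr\wedge d\theta=-dx\wedge dy,\qquad
d\psi\wedge\eta=\frac{R^2-r^2}{2r}\,dx\wedge dy=|\eta|\,dx\wedge dy .
\end{equation}
Finally, $\frac12\int_0^{2\pi}R^2\,d\theta$ is the area of $K$.
\end{proof}

Let $\Sigma_\Lambda$ be the associated cellular surface. With $G'=R^2/2$, its part over $K$ is the union of the horizontal segments
\[
\big\{(s\cos\theta,\,s\sin\theta,\,G(\theta)):\ |s|\le R(\theta)\big\},\qquad\theta\in\R .
\]
The singular set is the part of $\Sigma_\Lambda$ that lies over the edges of the tiling.

\begin{proof}[Proof of Theorem~\ref{thm:triply}]
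The surface $\Sigma_\Lambda$ is minimal by Theorem~\ref{thm:minimal}. The remaining claims follow from Theorem~\ref{thm:structure}, where part (ii) is applied to $\Lambda$ with $m=1$ and defines $\Gamma_\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Write $M=\Gamma_0\backslash\HH$. Let $\Lambda_0$ be the projection of $\Gamma_0$ and $h$ the length of the fibres, so that $|\Lambda_0|=eh$. The group $\Gamma_0$ is generated by $(0,h)$ and two elements $(v_1,s_1)$, $(v_2,s_2)$, where $v_1,v_2$ is a basis of $\Lambda_0$.

Choose any lattice $\Lambda$ that contains $\Lambda_0$ with index $ek$. Then $a=|\Lambda|=h/k$. So $\Gamma_\Lambda$ contains $(0,h)$, and it contains $(v_i,s_i')$ for some $s_1',s_2'\in\R$. Let $w\in\R^2$ solve the linear system $s_i'+w\times v_i=s_i$, $i=1,2$, and put $p=(w,0)$. By \eqref{eq:conj},
\[
\Gamma_0\subset p\,\Gamma_\Lambda\,p^{-1}.
\]
Comparing the volumes of the quotients, we see that the index is $eh^2/a^2=ek^2$.

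The left translate $p\Sigma_\Lambda$ is therefore invariant under $\Gamma_0$, and it descends to a closed embedded minimal surface in $M$. This surface is connected, because $\Sigma_\Lambda$ is. It is a covering of degree $ek^2$ of the orientable surface of genus two, so its genus is $1+ek^2$.
\end{proof}

\section{Second example: chains of lenses}\label{sec:second}

We now let the singular curves lie over the set of points that are equidistant from $C$ and from a pair of parallel lines. Let $A\subset\R$ be a nonempty set whose points have mutual distances at least $2$, and let $C=\{0\}\times A$. For $c=(0,\alpha)\in C$, define the \emph{lens}
\[
K_c=\{|z-c|\le1-|x|\}=\Big\{|x|\le\tfrac12\big(1-(y-\alpha)^2\big)\Big\}.
\]
It has area $4/3$, and $K_c=\{r_c\le R(\theta_c)\}$ with $R(\theta)=1/(1+|\cos\theta|)$. The lenses have disjoint interiors. Put $b(y)=\frac12(1-\dist(y,A)^2)_+$.

\begin{lemma}\label{lem:lens}
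The set $C$, the number $a=4/3$, and
\begin{align*}
\psi&=\min\{\dist(\cdot,C),\,1-|x|\},\\
\eta&=\sum_{c\in C}\tfrac12\big(R(\theta_c)^2-r_c^2\big)_+\,d\theta_c-\sgn(x)\big(|x|-b(y)\big)_+\,dy
\end{align*}
form a cellular datum.
\end{lemma}

\begin{proof}
The function $b$ is Lipschitz and nonnegative, so $\eta$ is locally Lipschitz on $\R^2\setminus C$. The set $\{\eta\neq0\}$ consists of the punctured open lenses and of the open set $\{|x|>b(y)\}$, and it has full measure. On $K_c$ we have $r_c\le1$, so $c$ is a nearest point of $C$ and $\psi=r_c$. Thus \eqref{eq:cell} holds in each lens, and so does \ref{C3}. On $\{\pm x>b(y)\}$ we have $\psi=1\mp x$ and $\eta=-(x\mp b(y))\,dy$. Hence $d\eta=-dx\wedge dy$ and $d\psi\wedge\eta=(|x|-b(y))\,dx\wedge dy$ there, as required.
\end{proof}

We denote the associated cellular surface by $\Sigma_A$.

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
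We use Theorem~\ref{thm:minimal} and Theorem~\ref{thm:structure}(ii) with $m=g+1$. For $d=1$, take $A=\{0,2,\dots,2g\}$ and the trivial group $\Lambda$. For $d=2$, take $A=2\Z$ and let $\Lambda$ be generated by $(0,2g+2)$. In both cases $\Gamma\cong\Z^d$, since vertical translations are central.
\end{proof}

\subsection{Surfaces of finite type}
To prove Theorem~\ref{thm:finite}, we cut a finite piece out of $\Sigma=\Sigma_{4\Z}$ along complete horizontal lines, and we attach a minimal half-plane to each boundary line.

It is convenient to use the coordinate $\tau=t+xy/2$. Then $X=\partial_x$ and $\omega=d\tau-x\,dy$, and the left translation by $(0,4,0)$ simply adds $4$ to $y$. Normalize the phase so that $G(0)=0$ for the lens $K_0$, where $G'=R^2/2$. Outside the lenses, the sheets of $\Sigma$ satisfy $d\tau=\pm b(y)\,dy$ for $\pm x>b(y)$. So they are made of rays parallel to $X$, and $\tau$ is locally constant on them where $\dist(y,4\Z)>1$.

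Let $T\subset\Sigma$ be the union of three closed sets:
\begin{itemize}
\item the rectangle $\{(s\cos\theta,s\sin\theta,G(\theta)):\ 0\le\theta\le\pi,\ |s|\le R(\theta)\}$;
\item the graph over $\{0\le y\le2\}\setminus\operatorname{int}K_0$ that continues it across the side $s=R(\theta)$;
\item the graph over $\{-2\le y\le0\}\setminus\operatorname{int}K_0$ that continues it across the side $s=-R(\theta)$.
\end{itemize}
Each of the two graphs is a closed topological strip, attached to the rectangle along a compact boundary arc. So the \emph{tile} $T$ is a closed disc minus four boundary points. Its boundary consists of four lines parallel to $X$:
\begin{gather*}
\{y=0,\ \tau=0\}\ \text{ and }\ \{y=0,\ \tau=a/2\}\quad\text{(first kind)},\\
\{y=2,\ \tau=a/4\}\ \text{ and }\ \{y=-2,\ \tau=a/4\}\quad\text{(second kind)}.
\end{gather*}
The translates of $T$ under $(y,\tau)\mapsto(y+4i,\tau+ja/2)$, $(i,j)\in\Z^2$, cover $\Sigma$ and have disjoint interiors. Two of them share a boundary line exactly when their indices are adjacent in the square grid $\Z^2$.

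\begin{lemma}[Caps]\label{lem:caps}
Let $\ell$ be a boundary line of a tile. There is a proper minimal immersion of the plane, of class $C^{1,1}$, that coincides with $\Sigma$ in a neighbourhood of $\ell$ in the domain, and such that $\ell$ cuts the domain into two closed half-planes.
\end{lemma}

\begin{proof}
Near a line of the second kind, $\Sigma$ coincides with a surface $\{\tau=\text{const}\}$. This is an entire graph with $\eta=-x\,dy$, and it is minimal by Lemma~\ref{lem:graph} with $\psi=-|x|$.

For the first kind, we may assume that $\ell$ is the $x$-axis. We replace the lens by the region inside one of its two parabolas. For $|\theta|<\pi$, put $R_*(\theta)=1/(1+\cos\theta)$ and $G_*(\theta)=\frac12\int_0^\theta R_*^2$. On the plane slit along $\{y=0,\ x\le0\}$, consider
\[
\psi_*=\min\{r,1-x\},\qquad
\eta_*=\tfrac12\big(R_*(\theta)^2-r^2\big)_+d\theta-\Big(x-\frac{1-y^2}2\Big)_+dy .
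\]
The form $\eta_*$ is locally Lipschitz, and \ref{C1} and \ref{C2} hold by the computation in Lemma~\ref{lem:lens}. The slit plane is simply connected, so $\eta_*+\beta=df_*$ for a real function $f_*$ of class $C^{1,1}$. We normalize it so that $f_*=G_*(\theta)$ on $\{r\le R_*(\theta)\}$.

Take the graph of $f_*$ and its image under the rotation by $\pi$ about the $t$-axis. The function $G_*$ is a diffeomorphism from $(-\pi,\pi)$ onto $\R$. Hence the two graphs join along the whole $t$-axis, where they are parametrized by \eqref{eq:ruled} with $\Theta=G_*^{-1}$. The result is a $C^{1,1}$ immersion of the plane, which is minimal by Lemmas~\ref{lem:graph} and~\ref{lem:strip}.

The immersed plane is the union of the strip
\[
\{(s\cos\theta,s\sin\theta,G_*(\theta)):\ |\theta|<\pi,\ |s|\le R_*(\theta)\}
\]
and two graphs over the closed sets $\{\pm x\ge(1-y^2)/2\}$. Each of these three pieces is properly embedded, so the immersion is proper. The line $\ell$ is formed by the segment $\theta=0$ and one ray in each graph, and it cuts the domain into two half-planes. Finally, $R_*=R$ for $|\theta|\le\pi/2$. For these values of $\theta$, the segments and the rays attached to them are the same as in $\Sigma$.
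\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\mathcal G$ be a finite connected subgraph of the square grid. Take one tile for each vertex of $\mathcal G$, and glue two tiles along their common line for each edge of $\mathcal G$. We obtain a connected surface $S_{\mathcal G}$ with finitely many boundary lines. It is orientable, because it is immersed in $\Sigma$. Since the tiles and the lines are contractible, $\chi(S_{\mathcal G})=\chi(\mathcal G)$.

To each boundary line, attach the half-plane from Lemma~\ref{lem:caps} that lies on the other side of that line. The resulting surface $\widehat S_{\mathcal G}$ is homeomorphic to the interior of $S_{\mathcal G}$. Its map into $\HH$ agrees locally with $\Sigma$ or with one of the immersions of Lemma~\ref{lem:caps}. So this map is a minimal immersion of class $C^{1,1}$. It is proper, because it is proper on each of finitely many closed pieces.

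It remains to choose $\mathcal G$. We use two blocks.
\begin{itemize}
\item The \emph{square} is the full subgraph on $\{0,1\}\times\{0,1\}$. It has $\chi=0$, so its surface has genus zero.
\item The \emph{ladder} is the full subgraph on $\{0,1\}\times\{-1,0,1\}$. It has $\chi=-1$, so its surface has genus at most one. Apply the construction of Lemma~\ref{lem:K33} to $c=(0,0)$ and $c'=(0,4)$, with the branch of $f$ whose graph lies in the tiles $(0,0)$ and $(1,0)$. The two translated arcs lie in the rows $j=\pm1$. So the whole graph $K_{3,3}$ lies in the interior of the six tiles, and the genus is exactly one.
\end{itemize}
Let $\mathcal G$ consist of $g$ ladders and $n-1$ squares, placed in a row and joined consecutively by single edges. If $g=0$ and $n=1$, let $\mathcal G$ be one vertex. Each joining edge corresponds to a properly embedded line that separates $\widehat S_{\mathcal G}$, and the genus is additive under cutting along such lines. Hence $\widehat S_{\mathcal G}$ has genus $g$. Since
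\[
\chi(\widehat S_{\mathcal G})=1-2g-(n-1)=2-2g-n,
\]
it has exactly $n$ ends.
\end{proof}

\section{A least area property}\label{sec:plateau}

Let $M$ be a nilmanifold with Euler number $e$ and fibres of length $h$, and let $\TT$ be its base torus, of area $eh$. The forms $\omega$, $dx$ and $dy$ descend to $M$. The next estimate tests a spanning surface against $1$-Lipschitz functions, as Brezis, Coron and Lieb \cite{BCL} did for maps with prescribed singularities.

\begin{lemma}\label{lem:plateau}
Let $C\subset\TT$ be a set of $e$ points. Let $S\subset M$ be a compact oriented $C^1$ surface whose boundary is the union of the positively oriented fibres over $C$. Then
\[
\A(S)\ge\int_\TT\dist(z,C)\,dz .
\]
\end{lemma}

\begin{proof}
Let $\varphi\in C^\infty(\TT)$, and let $\bar\varphi$ be its mean value. By Stokes' theorem,
\begin{equation}\label{eq:stokes}
h\sum_{c\in C}\varphi(c)=\int_Sd(\varphi\,\omega)=\int_Sd\varphi\wedge\omega-\int_S\varphi\,dx\wedge dy .
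\end{equation}
The choice $\varphi=1$ gives $\int_Sdx\wedge dy=-eh$. The form $(\varphi-\bar\varphi)\,dx\wedge dy$ has a primitive on $\TT$, and this primitive vanishes along the fibres. Therefore
\[
\int_S\varphi\,dx\wedge dy=-eh\,\bar\varphi=-\int_\TT\varphi\,dz .
\]
If $|\nabla\varphi|\le1$, then \eqref{eq:area} and \eqref{eq:stokes} yield
\[
\int_\TT\varphi\,dz-h\sum_{c\in C}\varphi(c)=-\int_Sd\varphi\wedge\omega\le\A(S).
\]
We conclude by letting $\varphi$ run through mollifications of $\dist(\cdot,C)$.
\end{proof}

We also need Fejes T\'oth's theorem on sums of moments \cite{FT}, see \cite{Gruber} for a short proof. Let $Q\subset\R^2$ be a convex polygon with at most six sides, and let $D\subset\R^2$ be a set of $N$ points. The theorem states that $\int_Q\dist(z,D)\,dz\ge N\int_H|z|\,dz$, where $H$ is a regular hexagon of area $|Q|/N$ centred at the origin. A regular hexagon with apothem $\rho$ has area $2\sqrt3\rho^2$, and $\int_H|z|\,dz=(\frac43+\log3)\rho^3=c_6|H|^{3/2}$. So the inequality reads
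\begin{equation}\label{eq:FT}
\int_Q\dist(z,D)\,dz\ge c_6\,|Q|^{3/2}N^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:honeycomb}]
Let $C\subset\TT$ be the projection of $\partial S$, and let $\tilde C\subset\R^2$ be its preimage. Let $Q$ be a parallelogram made of $m^2$ fundamental parallelograms of $\TT$. Let $D$ be the set of points of $\tilde C$ at distance at most $\operatorname{diam}\TT$ from $Q$. Then $N=em^2+O(m)$, and $\dist(\cdot,D)=\dist(\cdot,\tilde C)$ on $Q$. Dividing \eqref{eq:FT} by $m^2$ and letting $m\to\infty$, we get
\[
\int_\TT\dist(z,C)\,dz\ge c_6\,e\,h^{3/2}.
\]
Lemma~\ref{lem:plateau} gives the lower bound.

For the equality, take the surface in $M$ built in the proof of Theorem~\ref{thm:closed} with $k=1$, for a lattice $\Lambda$ that contains $\Lambda_0$ with index $e$. Then $a=h$, and the axes descend to $e$ fibres. Let $S$ be the closure of one sheet. By \eqref{eq:ruled}, it is a compact $C^{1,1}$ surface bounded by these fibres. The height increases with the polar angle on every axis, so one orientation of $S$ induces the positive orientation on all of them. The area element of the sheet is $|\eta|\,dz$. Hence
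\begin{equation}\label{eq:half}
\A(S)=e\int_0^{2\pi}\!\!\int_0^{R(\theta)}\frac{R(\theta)^2-r^2}2\,dr\,d\theta
=\frac e3\int_0^{2\pi}R^3\,d\theta=e\int_K|z|\,dz .
\end{equation}
Thus equality holds in Lemma~\ref{lem:plateau}, that is, $S$ has least area among the oriented surfaces with the same boundary. If $\Lambda$ is a regular triangular lattice, then $K$ is a regular hexagon of area $h$, and $\A(S)=c_6\,e\,h^{3/2}$.
\end{proof}

\begin{remark}\label{rem:iso}
For $\Lambda=\Z^2$, the nilmanifold $\Gamma_\Lambda\backslash\HH$ has volume one, and our surface of genus two divides it into two congruent regions. By \eqref{eq:half}, their perimeter is
\[
\tfrac13\big(\sqrt2+\log(1+\sqrt2)\big)=0.765\ldots
\]
A slab between two vertical flat tori has perimeter at least $2$, so slabs are far from isoperimetric there. We do not know whether the two regions have least perimeter among all sets of volume $1/2$.
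\end{remark}

\end{document}
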